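\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Faber--Krahn inequality in the ball by reflections]{A proof by reflections of the Faber--Krahn inequality for log-subharmonic functions in the hyperbolic ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Log-subharmonic functions, polarization, Bergman spaces}

\begin{abstract}
Let $\tau$ be the hyperbolic volume on the unit ball $\B\subset\R^n$, let $\alpha>1$, and let $\Phi_n$ be the radial weight with $\Delta_h\log\Phi_n=-4(n-1)^2$ and $\Phi_n(0)=1$. Kalaj and Ramos determined the maximum, and the maximizers, of
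\[
R_n(f,\Omega)=\frac{\int_\Omega|f|^2\Phi_n^\alpha\,d\tau}{\int_\B|f|^2\Phi_n^\alpha\,d\tau}
\]
over log-subharmonic functions $f$ and sets $\Omega$ of prescribed volume.

We give a short self-contained proof of their theorem, including the cases of equality. It rests on the sub-mean value inequality and on reflections. It does not use the isoperimetric inequality, the coarea formula, special functions or the analyticity of $f$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f$ be holomorphic in the unit disk, let $\alpha>1$, and suppose that $|f(z)|^2(1-|z|^2)^\alpha$ is a probability density with respect to hyperbolic area. How much of its mass can lie in a set of given area? This question has its origin in the work of L.~D.~Abreu and M.~D\"orfler \cite{AD} on localization operators. J.~P.~G.~Ramos and P.~Tilli \cite{RT} answered it by adapting the method that F.~Nicola and P.~Tilli \cite{NT} had introduced for the Fock space. That method applies the isoperimetric inequality to the level sets of the density and derives a differential inequality for their measure.

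The same method led A.~Kulikov \cite{Ku} to sharp contractive inequalities for Bergman spaces, which D.~Kalaj \cite{Ka} carried over to log-subharmonic functions in the ball of $\R^n$. The concentration problem in that setting was solved by Kalaj and Ramos \cite{KR}. Independently, A.~Kulikov, F.~Nicola, J.~Ortega-Cerd\`a and P.~Tilli \cite{KNOT} gave a streamlined version of the method on manifolds with a given isoperimetric profile; see also R.~Frank \cite{Fr}. In flat space there are also proofs by optimal transport, due to G.~De~Philippis and Y.~Shenfeld \cite{DS}, and, for entire functions, by a variational analysis of maximizers, due to Ramos \cite{Ra}.

In this note we prove the theorem of \cite{KR} in a more elementary way. We integrate the sub-mean value inequality over a superlevel set, and show by a reflection that the result survives symmetrization. For a radial function, the resulting inequality says that its quotient by the weight cannot decrease, and the theorem follows. Both tools are classical: two-point symmetrization goes back to V.~Wolontis \cite{Wo}, and symmetrizing a sub-mean value inequality is the idea behind the star function of A.~Baernstein \cite{BT,Ba}. Our contribution is to reduce them to a short complete argument for this problem. Section~2 fixes the setting, Section~3 contains the proof, and Section~4 compares it with the earlier ones.

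\section{Preliminaries}

\subsection{Subharmonic functions and reflections}\label{ss:geom}
Let $n\ge2$. We give the unit ball $\B\subset\R^n$ the metric $4(1-|x|^2)^{-2}|dx|^2$, with distance $d(x,y)\ge|x-y|$ and volume $d\tau=2^n(1-|x|^2)^{-n}dx$. The group $\M$ of M\"obius self-maps of $\B$ acts transitively, preserves $d$ and $\tau$, and commutes with
\[
\Delta_h=(1-|x|^2)^2\Delta+2(n-2)(1-|x|^2)\,x\cdot\nabla .
\]
The words \emph{harmonic} and \emph{subharmonic} refer to $\Delta_h$, and subharmonic functions may take the value $-\infty$. We write $\B_s$ for the ball centered at $0$ with $\tau(\B_s)=s$.

The mean of $g$ over the hyperbolic ball of center $x$ and radius $\eps>0$ is
\[
A_\eps g(x)=\int_\B k(x,y)g(y)\,d\tau(y),\qquad
k(x,y)=\frac{\mathbf 1_{\{d(x,y)<\eps\}}}{\tau(\{z:d(0,z)<\eps\})}.
\]
A subharmonic function $g$ satisfies $g\le A_\eps g$, and $g(0)$ is at most the mean of $g$ over each sphere $\{|x|=r\}$. For harmonic functions these are equalities. See \cite{St}.

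Given $a\ne b$ in $\B$, put $H=\{x:d(x,a)<d(x,b)\}$, and let $\rho\in\M$ be the reflection in the bisector $\partial H$. It fixes $\partial H$ pointwise and exchanges $a$ with $b$ and $H$ with $\B\setminus\overline H$. For every $y\in H$, the hyperplane $\partial H$ is also the bisector of $y$ and $\rho y$. Therefore
\begin{equation}\label{eq:refl}
d(x,y)<d(x,\rho y)\qquad\text{for all }x,y\in H.
\end{equation}

\subsection{The weights}
Let $\Phi_n$ be the radial solution of $\Delta_h\log\Phi_n=-4(n-1)^2$ in $\B$ with $\Phi_n(0)=1$. As usual, we identify a radial function with its profile in $r=|x|$. Integrating the equation once gives
\[
(\log\Phi_n)'(r)=-4(n-1)^2\,\frac{(1-r^2)^{n-2}}{r^{n-1}}\int_0^r\frac{t^{n-1}\,dt}{(1-t^2)^n}=-\frac{n-1}{1-r}+O(1).
\]
So $\Phi_n$ is strictly decreasing and comparable to $(1-r)^{n-1}$. Fix $\alpha>1$ and put
\[
u_0=\Phi_n^\alpha\in L^1(\tau),\qquad w_0=\log u_0 .
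\]
Since $\Delta_hw_0$ is constant, $w_0\circ m-w_0$ is harmonic for every $m\in\M$. Its mean value property at the origin says that $w_0-A_\eps w_0$ takes the same value at $m(0)$ as at $0$. Hence there is a constant $c_\eps$ such that
\begin{equation}\label{eq:const}
w_0-A_\eps w_0\equiv c_\eps .
\end{equation}

\subsection{Admissible functions}
The class $\mathbf B^2_\alpha$ of \cite{KR} consists of the real-analytic $f\in L^2(u_0\,d\tau)$ for which $\log|f|$ is subharmonic and which have a harmonic majorant in $L^2(u_0\,d\tau)$. We work in a larger class.

\begin{definition}
A continuous function $f:\B\to\mathbb C$ is \emph{admissible} if it is locally Lipschitz on $\{f\ne0\}$, the function $\log|f|$ is subharmonic, and $0<\int_\B|f|^2u_0\,d\tau<\infty$.
\end{definition}

Every nonzero element of $\mathbf B^2_\alpha$ is admissible. For $m\in\M$, the function
\[
g_m(x)=\frac{\Phi_n^{\alpha/2}(|m(x)|)}{\Phi_n^{\alpha/2}(|x|)}
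\]
belongs to $\mathbf B^2_\alpha$. Indeed, $\log g_m$ is harmonic, hence real-analytic, and $g_m$ is bounded because $1-|m(x)|\le C_m(1-|x|)$.

\subsection{Rearrangement}
Two nonnegative functions are \emph{equimeasurable} if their superlevel sets at each height $t>0$ have the same volume. For a bounded $g\ge0$ in $L^1(\tau)$, let $g^\#$ be the radial nonincreasing function for which $\{g^\#>t\}$ is the open ball centered at $0$ of volume $\tau(\{g>t\})$, for all $t>0$. If $\Theta$ is continuous and nondecreasing with $\Theta(0)=0$, then $(\Theta\circ g)^\#=\Theta\circ g^\#$. If $\tau(\Omega)=s$, then
\begin{equation}\label{eq:bath}
\int_\Omega g\,d\tau\le\int_0^\infty\min\{s,\tau(\{g>t\})\}\,dt=\int_{\B_s}g^\#\,d\tau .
\end{equation}

\section{Main theorem}

For an admissible function $f$ and a measurable set $\Omega\subset\B$, consider
\[
R_n(f,\Omega)=\frac{\int_\Omega|f|^2\Phi_n^\alpha\,d\tau}{\int_\B|f|^2\Phi_n^\alpha\,d\tau}.
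\]

\begin{theorem}\label{thm:main}
Let $\alpha>1$ and $s>0$. For every admissible $f$, and in particular for every nonzero $f\in\mathbf B^2_\alpha$, and every measurable $\Omega\subset\B$ with $\tau(\Omega)=s$,
\begin{equation}\label{eq:main}
R_n(f,\Omega)\le R_n(1,\B_s).
\end{equation}
Equality holds if and only if, for some $m\in\M$, the function $|f|$ is a positive multiple of $g_m$ and $\Omega$ is the ball $m^{-1}(\B_s)$ up to a null set.
\end{theorem}

For $f\in\mathbf B^2_\alpha$ this is \cite[Theorem~3.1]{KR}. We have spelled out two points that are implicit there: $R_n$ sees only $|f|$ up to a constant factor, and the optimal ball is centered at $m^{-1}(0)$. An equivalent upper bound is contained in \cite[Theorem~5.1]{KNOT}.

The proof has two ingredients. The first is a special case of the rearrangement inequality of Baernstein and Taylor \cite{BT}; see \cite[Chapter~7]{Ba} for hyperbolic space. We prove it in full, following their compactness argument.

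\begin{lemma}\label{lem:sym}
Let $\phi\ge0$ be Lipschitz with respect to $d$ and compactly supported in $\B$. Then $\phi^\#$ is Lipschitz, and for all $l,\eps>0$,
\[
\int_{\{\phi\ge l\}}A_\eps\phi\,d\tau\le\int_{\{\phi^\#\ge l\}}A_\eps\phi^\#\,d\tau .
\]
\end{lemma}

\begin{proof}
Write $Q(\psi)=\int_{\{\psi\ge l\}}A_\eps\psi\,d\tau$. Let $L$ be a Lipschitz constant for $\phi$, and let $D\subset\B$ be a compact ball centered at $0$ that contains its support. Let $\mathcal C$ be the set of $L$-Lipschitz functions $\psi\ge0$ that vanish outside $D$, are equimeasurable with $\phi$, and satisfy $Q(\psi)\ge Q(\phi)$. These conditions pass to uniform limits $\psi_j\to\psi$; for the last one, use $\limsup\mathbf 1_{\{\psi_j\ge l\}}\le\mathbf 1_{\{\psi\ge l\}}$ and Fatou's lemma. Since $\phi\in\mathcal C$, the Arzel\`a--Ascoli theorem gives a function $\psi\in\mathcal C$ that minimizes $\int_\B|x|\psi\,d\tau$.

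It suffices to show that $\psi(a)\ge\psi(b)$ whenever $|a|<|b|$. Indeed, $\psi$ is then radial and nonincreasing by continuity, so that $\phi^\#=\psi\in\mathcal C$.

Take $H$ and $\rho$ as in \S\ref{ss:geom}. Then $0\in H$, and \eqref{eq:refl} gives $|y|<|\rho y|$ for $y\in H$. Put
\[
\tilde\psi=\max\{\psi,\psi\circ\rho\}\ \text{ on }\overline H,\qquad
\tilde\psi=\min\{\psi,\psi\circ\rho\}\ \text{ on }\B\setminus H .
\]
This function is $L$-Lipschitz on both closed half-spaces, hence on $\B$. It arises from $\psi$ by swapping the values at some pairs $y,\rho y$, always moving the larger value closer to the origin. So it is equimeasurable with $\psi$ and vanishes outside $D$. Next, write
\[
\chi=\mathbf 1_{\{\psi\ge l\}},\qquad g_\pm=g\pm g\circ\rho,\qquad k_\pm(x,y)=k(x,y)\pm k(x,\rho y).
\]
Since $k$ and $\tau$ are invariant under $\rho$,
\[
2Q(\psi)=\int_H\int_H\big[k_+(x,y)\chi_+(x)\psi_+(y)+k_-(x,y)\chi_-(x)\psi_-(y)\big]\,d\tau(y)\,d\tau(x).
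\]
On $H$, passing from $\psi$ to $\tilde\psi$ leaves $\chi_+,\psi_+$ unchanged and replaces $\chi_-,\psi_-$ by their absolute values. As $k_-\ge0$ on $H\times H$ by \eqref{eq:refl}, we get $Q(\tilde\psi)\ge Q(\psi)$. Thus $\tilde\psi\in\mathcal C$, and by minimality
\[
0\le\int_\B|x|(\tilde\psi-\psi)\,d\tau=\int_H(|x|-|\rho x|)(\tilde\psi-\psi)\,d\tau .
\]
In the last integral the first factor is negative, while the second is nonnegative and continuous. Hence $\tilde\psi=\psi$ on $H$. At the point $a$ this says that $\psi(a)\ge\psi(b)$.
\end{proof}

The second ingredient collects standard consequences of the sub-mean value inequality.

\begin{proposition}\label{prop:mean}
Let $f$ be admissible, and put $u=|f|^2u_0$ and $w=\log u$. Then:
\begin{enumerate}
\item[(i)] $w\le A_\eps w+c_\eps$ for all $\eps>0$, and $u(x)\to0$ as $|x|\to1$;
\item[(ii)] if $\int_\B u\,d\tau=\lambda\int_\B u_0\,d\tau$ with $\lambda=\max u$, then $u=\lambda\,u_0\circ m$ for some $m\in\M$.
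\end{enumerate}
\end{proposition}

\begin{proof}
(i) The inequality follows from \eqref{eq:const}, because $w-w_0$ is subharmonic. Jensen's inequality then gives $u\le e^{c_1}A_1u$, and $A_1u(x)\to0$ as $|x|\to1$ because $u\in L^1(\tau)$.

(ii) Choose $m\in\M$ with $u(m^{-1}(0))=\lambda$, and put $h=w\circ m^{-1}-w_0-\log\lambda$. This function is subharmonic, since $w_0\circ m^{-1}-w_0$ is harmonic. As $h(0)=0$, its means over the spheres $\{|x|=r\}$ are nonnegative. Integrating in polar coordinates, we find
\[
0=\int_\B(e^h-1)\,u_0\,d\tau\ge\int_\B(e^h-1-h)\,u_0\,d\tau .
\]
The last integrand is positive wherever $h\ne0$. So $h=0$ almost everywhere, and hence everywhere, since $e^h$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u=|f|^2u_0$ and $w=\log u$. The main step is the following monotonicity property. For analytic $f$ it is equivalent to \cite[Theorem~2.2]{Ka}; see also \cite{NT,Ku} and \cite[Theorem~1.2]{KNOT}.

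\begin{lemma}\label{lem:mono}
The quotient $u^\#/u_0$ is a nondecreasing function of $|x|$.
\end{lemma}

\begin{proof}
Fix $t>0$ and let $\phi=\log\max\{u/t,1\}$. This function is locally Lipschitz, and it has compact support by Proposition~\ref{prop:mean}(i), so Lemma~\ref{lem:sym} applies to it. We have $\phi\ge w-\log t$, with equality where $\phi>0$. Hence $\phi-A_\eps\phi\le c_\eps$ on $\{\phi>0\}$. For $l,\eps>0$ and $E=\{\phi^\#\ge l\}$, equimeasurability, Lemma~\ref{lem:sym} and \eqref{eq:const} give
\[
\int_E(\phi^\#-A_\eps\phi^\#)\,d\tau\le\int_{\{\phi\ge l\}}(\phi-A_\eps\phi)\,d\tau\le c_\eps\,\tau(E)=\int_E(w_0-A_\eps w_0)\,d\tau .
\]
In terms of $v=\phi^\#-w_0$, this reads
\begin{equation}\label{eq:flux}
0\ge\int_E(v-A_\eps v)\,d\tau=\int_E\int_{\B\setminus E}k(x,y)\big(v(x)-v(y)\big)\,d\tau(y)\,d\tau(x),
\end{equation}
where the contribution of $E\times E$ has canceled by antisymmetry.

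Now $v$ is a locally Lipschitz function of the radius. If it fails to be nondecreasing, then $v'(r)<0$ at some $r\in(0,1)$, and for some small $\eps>0$,
\[
v(x)\ge v(r)>v(y)\qquad\text{whenever}\quad r-\eps<|x|\le r<|y|<r+\eps .
\]
Take $l=\phi^\#(r)$. Since $w_0$ is decreasing, $\phi^\#(y)<l$ for these $y$. Therefore $l>0$ and $E=\{|x|\le r\}$. As $|x-y|\le d(x,y)$, the last integrand in \eqref{eq:flux} is positive wherever $k(x,y)\ne0$, which happens on a set of positive measure. This is a contradiction.

Thus $te^v=\max\{u^\#,t\}/u_0$ is nondecreasing, and it remains to let $t\to0$.
\end{proof}

Let $\lambda$ be the value of $u^\#/u_0$ on $\partial\B_s$, and put $I=\int_{\B_s}u_0\,d\tau$ and $J=\int_{\B\setminus\B_s}u_0\,d\tau$. By \eqref{eq:bath}, Lemma~\ref{lem:mono} and the identity $\int_\B u\,d\tau=\int_\B u^\#\,d\tau$,
\begin{equation}\label{eq:two}
\int_\Omega u\,d\tau\le\int_{\B_s}u^\#\,d\tau\le\lambda I,\qquad
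\int_{\B\setminus\Omega}u\,d\tau\ge\int_{\B\setminus\B_s}u^\#\,d\tau\ge\lambda J .
\end{equation}
Hence $J\int_\Omega u\,d\tau\le I\int_{\B\setminus\Omega}u\,d\tau$, that is, $R_n(f,\Omega)\le I/(I+J)=R_n(1,\B_s)$.

Suppose that equality holds in \eqref{eq:main}. Then it holds throughout \eqref{eq:two}, and Lemma~\ref{lem:mono} forces $u^\#=\lambda u_0$ almost everywhere. In particular, $\max u=\lambda$ and $\int_\B u\,d\tau=\lambda\int_\B u_0\,d\tau$. Proposition~\ref{prop:mean}(ii) gives $u=\lambda\,u_0\circ m$, which means that $|f|=\sqrt\lambda\,g_m$. Finally, let $\beta$ be the value of $u_0$ on $\partial\B_s$. Since $\tau(m(\Omega))=s$ and $\int_\Omega u\,d\tau=\lambda I$,
\[
0=\int_{\B_s}u_0\,d\tau-\int_{m(\Omega)}u_0\,d\tau=\int_{\B_s\triangle m(\Omega)}|u_0-\beta|\,d\tau .
\]
As $u_0$ is strictly decreasing, $m(\Omega)=\B_s$ up to a null set. Conversely, $R_n(g_m,m^{-1}(\B_s))=R_n(1,\B_s)$ by the invariance of $\tau$.
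\end{proof}

\section{Earlier proofs and the main theorem}

The proof in \cite{KR} quotes the hyperbolic isoperimetric inequality together with its equality case. It differentiates the distribution function of $u$ by the coarea formula, estimates the derivative by the Cauchy--Schwarz inequality and the divergence theorem, and integrates the result with the help of hypergeometric identities. The simplest earlier proof known to us, that of \cite{KNOT}, dispenses with the special functions. It still needs the isoperimetric inequality and the same analysis on level surfaces, along with Sard's theorem, approximation by Morse functions, and a comparison principle for an ordinary differential equation. Both proofs follow the pattern of Talenti's comparison theorem \cite{Ta}. The arguments of \cite{DS,Ra} are set in flat space, and rely on estimates for the Brenier map and on concentration--compactness, respectively.

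None of these tools appears above. Lemma~\ref{lem:sym} is itself of isoperimetric type, but it concerns averages rather than perimeters, and so it follows directly from \eqref{eq:refl}. We never need its cases of equality, because Proposition~\ref{prop:mean}(ii) identifies the extremal functions from a single point. There is no differential inequality to integrate: the comparison with the weight is made through \eqref{eq:const}, and the constant $c_\eps$ cancels without being computed. Only the final deduction of \eqref{eq:main} from monotonicity is shared with earlier work; it is a form of the single-crossing argument in \cite[Section~5]{KNOT}.

\begin{thebibliography}{99}

\bibitem{AD} L.~D. Abreu and M. D\"orfler, \emph{An inverse problem for localization operators}, Inverse Problems \textbf{28} (2012), 115001.

\bibitem{Ba} A. Baernstein II, \emph{Symmetrization in Analysis}, with D. Drasin and R.~S. Laugesen, Cambridge University Press, 2019.

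\bibitem{BT} A. Baernstein II and B.~A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space}, Duke Math. J. \textbf{43} (1976), 245--268.

\bibitem{DS} G. De Philippis and Y. Shenfeld, \emph{Optimal transport maps, majorization, and log-subharmonic measures}, arXiv:2411.12109.

\bibitem{Fr} R.~L. Frank, \emph{Sharp inequalities for coherent states and their optimizers}, Adv. Nonlinear Stud. \textbf{23} (2023), 20220050.

\bibitem{Ka} D. Kalaj, \emph{Contraction property of certain classes of log-$\M$-subharmonic functions in the unit ball}, arXiv:2207.02054.

\bibitem{KR} D. Kalaj and J.~P.~G. Ramos, \emph{A Faber--Krahn type inequality for log-subharmonic functions in the hyperbolic ball}, arXiv:2303.08069.

\bibitem{Ku} A. Kulikov, \emph{Functionals with extrema at reproducing kernels}, Geom. Funct. Anal. \textbf{32} (2022), 938--949.

\bibitem{KNOT} A. Kulikov, F. Nicola, J. Ortega-Cerd\`a and P. Tilli, \emph{A monotonicity theorem for subharmonic functions on manifolds}, arXiv:2212.14008.

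\bibitem{NT} F. Nicola and P. Tilli, \emph{The Faber--Krahn inequality for the short-time Fourier transform}, Invent. Math. \textbf{230} (2022), 1--30.

\bibitem{Ra} J.~P.~G. Ramos, \emph{Eigenfunctions, free boundaries, and time-frequency localization}, arXiv:2607.21590.

\bibitem{RT} J.~P.~G. Ramos and P. Tilli, \emph{A Faber--Krahn inequality for wavelet transforms}, Bull. Lond. Math. Soc. \textbf{55} (2023), 2018--2034.

\bibitem{St} M. Stoll, \emph{Harmonic and Subharmonic Function Theory on the Hyperbolic Ball}, London Math. Soc. Lecture Note Ser. 431, Cambridge University Press, 2016.

\bibitem{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{Wo} V. Wolontis, \emph{Properties of conformal invariants}, Amer. J. Math. \textbf{74} (1952), 587--606.

\end{thebibliography}

\end{document}
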